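\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black]{hyperref}

\newcommand{\Hei}{\mathbb{H}^1}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\title[Quasiconformal Hardy spaces by volume comparison]{Quasiconformal Hardy spaces in the Heisenberg group\\ by volume comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Adamowicz and F\"assler proved that a $K$-quasiconformal map on the Kor\'anyi unit ball of $\Hei$ lies in the Hardy class $H^p$ for $0<p<p_0(K)$. They also proved that, for any $0<p<\infty$, membership in $H^p$ is equivalent to the $p$-integrability of the radial limit, and to that of the nontangential maximal function. We give a short proof of both theorems. It rests on one oscillation estimate, which we obtain from local quasisymmetry by comparing volumes. The argument involves no derivatives of the map, no curve families and no M\"obius transformations.
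\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For a conformal map $f$ of the unit disk, the Hardy condition
\begin{equation}\label{eq:disk}
\sup_{0<s<1}\int_0^{2\pi}|f(se^{\mathrm i\varphi})|^p\,d\varphi<\infty
\end{equation}
always holds when $p$ is small. For general $p$, it can be read off from the boundary values of $f$, or from its nontangential maximal function. These facts persist for quasiconformal maps of the unit ball in $\mathbb R^n$, by work of Jerison and Weitsman \cite{JW}, Zinsmeister \cite{Z}, and Astala and Koskela \cite{AK}.

Adamowicz and F\"assler \cite{AF} carried this theory over to the Kor\'anyi unit ball $B$ of the Heisenberg group $\Hei$. In their version of \eqref{eq:disk}, the radii are replaced by certain horizontal spirals $\gamma(\cdot,\om)$, and arc length by the $3$-dimensional spherical Hausdorff measure $\sigma$ on $\partial B$. Section \ref{s:prelim} contains the precise definitions.

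\begin{definition}
For $0<p<\infty$, the class $H^p$ consists of the quasiconformal maps $f:B\to f(B)\subset\Hei$ for which
\[
\|f\|_{H^p}^p:=\sup_{0<s<1}\int_{\partial B}\|f(\gamma(s,\om))\|^p\,d\sigma(\om)
\]
is finite.
\end{definition}

The aim of this note is to give a short proof of the two main results of \cite{AF}.

\begin{thm}[{\cite[Theorem 1.3]{AF}}]\label{t:small}
Given $K\ge1$, there is $p_0(K)>0$ such that $H^p$ contains all $K$-quasiconformal maps $f:B\to f(B)\subset\Hei$ whenever $0<p<p_0(K)$.
\end{thm}

\begin{thm}[{\cite[Theorem 1.4 and Proposition 5.4]{AF}}]\label{t:main}
Let $f:B\to f(B)\subset\Hei$ be $K$-quasiconformal, with radial limit $f^*$ and nontangential maximal function $Mf$. For every $0<p<\infty$,
\begin{equation}\label{eq:main}
\int_{\partial B}\|f^*\|^p\,d\sigma\le\|f\|_{H^p}^p\le\int_{\partial B}(Mf)^p\,d\sigma\le C\int_{\partial B}\|f^*\|^p\,d\sigma,
\end{equation}
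where $C$ depends only on $K$, $p$ and the aperture used to define $Mf$. In particular, the conditions $f\in H^p$, $Mf\in L^p(\sigma)$ and $\|f^*\|\in L^p(\sigma)$ are equivalent.
\end{thm}

The substance of Theorem \ref{t:main} is the last inequality in \eqref{eq:main}. As in \cite{Z,AK,AF}, we derive it from the fact that $\|f^*\|\gtrsim\|f(x)\|$ on a fixed portion of the shadow of each point $x\in B$. To establish this fact, \cite{AF} combines Sobolev extension, Loewner estimates and a family of M\"obius maps into a Heisenberg version of a Carleson measure estimate of Jones \cite{J}, and then integrates the horizontal derivative along radial curves. Theorem \ref{t:small} and the existence of $f^*$ are obtained there by separate arguments.

We get all three conclusions from Proposition \ref{p:key}. It concerns the function $u=\log(\|f\|+R)$, where $R$ is the distance from the origin to $\Hei\setminus f(B)$. On a Whitney ball, the oscillation of $u$ obeys two bounds: it is at most a constant, and it is controlled by the fourth root of a logarithmic volume of the image. The first bound confines the image of the $n$-th dyadic layer below $x$ to an annulus of logarithmic volume $O(n)$. Each point of that layer is visible from only a fraction $O(2^{-3n})$ of the shadow of $x$. By the second bound, the average oscillation at depth $n$ is therefore $O((n2^{-3n})^{1/4})$, and this is summable.

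The idea of summing the diameters of images of Whitney balls, and estimating the boundary average of the sum by a volume, is not new. It appears in Jones and Smirnov \cite{JS}, and it was used to find boundary limits by Koskela and Nieminen \cite{KN}, \"Akkinen and Guo \cite{AG}, and, in metric spaces, Tian and Xuan \cite{TX}. The pairing of a Harnack inequality with volume growth comes from Bonk, Koskela and Rohde \cite{BKR}; Benedict \cite{B} built a Hardy space theory on it in $\mathbb R^n$. Local quasisymmetry replaces modulus estimates in $\Hei$ already in \cite{AFW}. Our contribution is to apply the summation to $u$, uniformly in the base point $x$, and to observe that nothing more is needed.

Besides textbook material, we quote two standard properties of quasiconformal maps and the Ahlfors regularity of $\sigma$. All three predate \cite{AF} and are used there as well. No result established in \cite{AF} is assumed. In particular, we give a short new proof that the radial curves are nontangential. The embedding theorem for Carleson measures from \cite{AF} also comes out of our argument, see Corollary \ref{c:carleson}. Its converse is an independent computation with test maps, which we do not revisit.

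\medskip
\textbf{Structure of the paper.} Section \ref{s:prelim} fixes the setting and lists the quoted facts. The oscillation estimate is proved in Section \ref{s:osc}. We deduce Theorem \ref{t:small} from it in Section \ref{s:small}, and Theorem \ref{t:main} in Section \ref{s:char}. Appendix \ref{s:app} treats the radial curves.

\medskip
\textbf{Notation.} We write $a\lesssim b$ if $a\le Cb$ with $C$ depending at most on the distortion $K$ and the aperture $\kappa$. Further dependencies are shown as subscripts.

\section{Preliminaries}\label{s:prelim}

\subsection{The Heisenberg group}
We take $\Hei=\mathbb C\times\mathbb R$ with the product, norm and distance
\begin{gather*}
(z,t)\cdot(z',t')=\bigl(z+z',\,t+t'+2\operatorname{Im}(z\overline{z'})\bigr),\\
\|(z,t)\|=(|z|^4+t^2)^{1/4},\qquad d(x,y)=\|y^{-1}\cdot x\|;
\end{gather*}
see \cite{CDPT} for background. The open ball $B(x,r)=x\cdot B(0,r)$ has Lebesgue measure $|B|r^4$, where $B:=B(0,1)$. Left and right translations are affine maps of $\mathbb R^3$, and all balls are convex in the Euclidean sense. For $x\in B$ we put $\delta(x):=d(x,\partial B)$. This is the largest $r$ with $B(x,r)\subset B$, so $\delta(x)\le1=\delta(0)$.

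\subsubsection{The boundary measure}
Let $\sigma(E):=\mathcal S^3(E\cap\partial B)$, where $\mathcal S^3$ is the $3$-dimensional spherical Hausdorff measure of $d$, or of any bi-Lipschitz equivalent metric. We only use that $\sigma$ is Ahlfors regular: for some constant $C\ge 1$,
\begin{equation}\label{eq:reg}
C^{-1}r^3\le\sigma(B(\om,r))\le Cr^3,\qquad \om\in\partial B,\quad 0<r<2.
\end{equation}
See \cite[Theorem 6.2]{DGN}, and \cite[Corollary 7.7]{FSSC} for the identification of $\sigma$ with the horizontal perimeter. It follows that $\sigma(B(x,r))\lesssim r^3$ for all $x\in\Hei$ and $r>0$.

\subsubsection{Radial curves and nontangential regions}
The \emph{radial curve} of \cite{KR87,BT} ending at $\om=(z,t)\in\partial B$, $z\neq0$, is
\[
\gamma(s,\om):=\bigl(sz\,e^{-\mathrm i t|z|^{-2}\log s},\,s^2t\bigr),\qquad 0<s\le1.
\]
Note that $\|\gamma(s,\om)\|=s$. The two poles $(0,\pm1)$ form a $\sigma$-null set, and we disregard them wherever radial curves are needed.

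For an aperture $\kappa>0$, the \emph{nontangential region} at $\om\in\partial B$ and the \emph{shadow} of $x\in B$ are
\[
\Gamma(\om):=\{x\in B: d(x,\om)<(1+\kappa)\delta(x)\},\qquad
S(x):=\{\om\in\partial B: x\in\Gamma(\om)\}.
\]
The shadow contains $\partial B\cap B(\om_x,\kappa\delta(x))$, where $\om_x$ is a boundary point closest to $x$. Hence
\begin{equation}\label{eq:shadow}
\sigma(S(x))\gtrsim\delta(x)^3.
\end{equation}

\begin{proposition}\label{p:cone}
If $\kappa\ge3$, then $\gamma(s,\om)\in\Gamma(\om)$ for all $0<s<1$ and all $\om\in\partial B\setminus\{z=0\}$.
\end{proposition}

This is \cite[Proposition 2.15]{AF} with an explicit aperture, and we prove it in Appendix \ref{s:app}. From now on, $\kappa>0$ is any fixed number for which the conclusion of Proposition \ref{p:cone} holds. For $f:B\to\Hei$ we define
\[
Mf(\om):=\sup_{x\in\Gamma(\om)}\|f(x)\|,\qquad f^*(\om):=\lim_{s\to1}f(\gamma(s,\om)),
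\]
the latter where the limit exists. The set $\{Mf>\lambda\}$ is the union of the shadows $S(x)$ with $\|f(x)\|>\lambda$, so it is open in $\partial B$.

\subsection{Quasiconformal mappings}
A homeomorphism $f$ between domains of $\Hei$ is \emph{$K$-quasiconformal} if its dilatation
\[
x\mapsto\limsup_{r\to0}\frac{\max_{d(x,y)=r}d(f(x),f(y))}{\min_{d(x,y)=r}d(f(x),f(y))}
\]
is bounded, and is at most $K$ almost everywhere. We need two facts about such maps $f:B\to f(B)\subset\Hei$.
\begin{enumerate}
\item[(Q1)] There is $H=H(K)\ge 1$ such that for every $x\in B$,
\[
d(x,y)\le d(x,y')\le\delta(x)/10\quad\Longrightarrow\quad d(f(x),f(y))\le H\,d(f(x),f(y')).
\]
\item[(Q2)] $f(B)\neq\Hei$.
\end{enumerate}
Property (Q1) is a special case of the local quasisymmetry of quasiconformal maps, due to Kor\'anyi and Reimann \cite{KR95} and Heinonen and Koskela \cite{HK}. For this quantitative form, see \cite[Lemma 5.2]{SW} and \cite[Section 2.3]{AFW}. If (Q2) failed, then $f^{-1}$ would be quasiconformal on all of $\Hei$ by \cite[Proposition 20]{KR95}, and so quasisymmetric by \cite[Theorem 1.3]{HK}. But a quasisymmetric image of an unbounded space is unbounded.

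\section{Oscillation in nontangential regions}\label{s:osc}

For the rest of the paper, $f:B\to f(B)\subset\Hei$ is $K$-quasiconformal. By (Q2), we may define
\[
R:=\min\{\|q\|:q\notin f(B)\},\qquad F:=\|f\|+R,\qquad u:=\log F.
\]
Here $F>0$, because $R=0$ means that $f$ omits the origin. Adding $R$ is a variant of the translation by a nearest omitted point that is used in \cite{AF}. Note that $|F(x)-F(y)|\le d(f(x),f(y))$.

Given $x\in B$ and $\om\in S(x)$, we put $r_n:=2^{-n}\delta(x)$ and consider the layers
\[
\Gamma_n(x,\om):=\{y\in\Gamma(\om): r_n/2\le d(y,\om)\le(1+\kappa)r_n\},\qquad n=0,1,2,\dots
\]
The first layer contains $x$. Consecutive layers intersect: the radial curve runs inside $\Gamma(\om)$ from $0$ to $\om$, so it passes through a point at distance $r_{n+1}$ from $\om$. The layers with index at least $n$ cover all points of $\Gamma(\om)$ within distance $(1+\kappa)r_n$ of $\om$. In particular, for $x=0$ we have $S(0)=\partial B$, and the layers cover all of $\Gamma(\om)$.

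\begin{proposition}\label{p:key}
There is $C_0=C_0(K,\kappa)\ge1$ with the following property. For every $x\in B$ there are Borel functions $\ep_n:S(x)\to[0,\infty)$, $n\ge0$, such that
\begin{enumerate}
\item $|u(y)-u(x)|\le C_0(n+1)$ for all $y\in\Gamma_n(x,\om)$,
\item $d(f(y),f(y'))\le\ep_n(\om)F(y)$ for all $y,y'\in\Gamma_n(x,\om)$,
\item $\int_{S(x)}\ep_n\,d\sigma\lesssim2^{-n/2}\sigma(S(x))$.
\end{enumerate}
\end{proposition}

\subsection{Logarithmic volume}
As $f$ is a homeomorphism, the formula
\[
\nu(E):=\int_{f(E\cap B)}\frac{dq}{(\|q\|+R)^4}
\]
defines a Borel measure. Since $|B(0,s)|=|B|s^4$, we have for all $a\in\mathbb R$ and $T>0$ that
\begin{equation}\label{eq:vol}
\nu(\{|u-a|\le T\})\le4|B|\int_{\{s>0\,:\,|\log(s+R)-a|\le T\}}\frac{ds}{s+R}\le8|B|\,T.
\end{equation}

\begin{lemma}\label{l:chain}
For $L\ge1$ there is $C_0=C_0(K,L)\ge1$ such that the following holds. If $r>0$ and $x,y\in B$ satisfy $\delta(x),\delta(y)\ge r$ and $d(x,y)\le Lr$, then
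\[
|u(x)-u(y)|\le C_0\quad\text{and}\quad d(f(x),f(y))\le C_0F(x)\,\nu(W)^{1/4},
\]
where $W:=\{w\in B\cap B(x,2Lr):|u(w)-u(x)|\le C_0\}$.
\end{lemma}

That $x$ and $y$ can be joined by a Harnack chain is known \cite{CG}. Since $B$ is convex, a Euclidean segment provides one directly.

\begin{proof}
Let $k$ be the least integer larger than $100L^2$, and let $x_j:=(1-\frac jk)x+\frac jk y$ for $0\le j\le k$. If $\|h\|<r$, then $x_j\cdot h$ is a convex combination of the points $x\cdot h$ and $y\cdot h$ of $B$. Thus $\delta(x_j)\ge r$. Moreover,
\[
d(x_i,x_j)\le(|i-j|/k)^{1/2}\,d(x,y).
\]
Indeed, after a left translation we may assume that $x=0$. Then $x_i^{-1}\cdot x_j$ is the Euclidean multiple $\frac{j-i}{k}y$, and $\|\theta y\|\le|\theta|^{1/2}\|y\|$ for $|\theta|\le1$. It follows that $Q_j:=B(x_j,r/10)$ contains the neighbors $x_{j\pm1}$ and is contained in $B(x,2Lr)$.

Put $\rho_j:=d(f(x_j),f(\partial Q_j))$. The ball $B(f(x_j),\rho_j)$ is connected and does not meet $\partial f(Q_j)=f(\partial Q_j)$, so it lies in $f(Q_j)$. In particular, it misses a point of norm $R$, whence $\rho_j\le F(x_j)$. By (Q1),
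\begin{equation}\label{eq:step}
d(f(x_j),f(x_{j\pm1}))\le H\rho_j\le HF(x_j).
\end{equation}
Hence $F(x_{j\pm1})\le(1+H)F(x_j)$, and $|u(x_j)-u(x)|\le k\log(1+H)$ for all $j$. The case $j=k$ is the first assertion.

For $q$ in the ball $D_j:=B(f(x_j),\rho_j/2)\subset f(Q_j)$, the number $\|q\|+R$ lies between $F(x_j)/2$ and $2F(x_j)$. So $D_j\subset f(W)$ as soon as $C_0\ge k\log(1+H)+\log2$, and then
\[
\nu(W)\ge\frac{|D_j|}{(2F(x_j))^4}\gtrsim_L\Bigl(\frac{\rho_j}{F(x)}\Bigr)^4.
\]
Summing the first inequality in \eqref{eq:step} over $j$ gives the second assertion. We may have to increase $C_0$ here, but this only enlarges $W$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:key}]
Any two points $y,y'\in\Gamma_n(x,\om)$ satisfy the hypotheses of Lemma \ref{l:chain} with
\[
r=\frac{r_n}{2(1+\kappa)}\quad\text{and}\quad L=4(1+\kappa)^2.
\]
So $u$ oscillates by at most $C_0$ on each layer. As $x\in\Gamma_0(x,\om)$ and consecutive layers intersect, this proves (1).

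The set $W$ that the lemma attaches to $y$ is contained in $B(\om,5(1+\kappa)r_n)$. By (1), it is also contained in
\[
A_n:=\{w\in B:|u(w)-u(x)|\le C_0(n+2)\},
\]
a set which does not depend on $\om$. Thus (2) holds for the lower semicontinuous function
\[
\ep_n(\om):=C_0\,\nu\bigl(A_n\cap B(\om,5(1+\kappa)r_n)\bigr)^{1/4}.
\]
By Fubini's theorem, \eqref{eq:reg}, \eqref{eq:vol} and \eqref{eq:shadow},
\begin{align*}
\int_{S(x)}\ep_n^4\,d\sigma&\le C_0^4\int_{A_n}\sigma\bigl(B(w,5(1+\kappa)r_n)\bigr)\,d\nu(w)\\
&\lesssim r_n^3\,\nu(A_n)\lesssim(n+2)2^{-3n}\sigma(S(x)).
\end{align*}
Since $(n+2)^{1/4}2^{-3n/4}\lesssim2^{-n/2}$, H\"older's inequality yields (3).
\end{proof}

\subsection{Radial limits}
By part (2) of Proposition \ref{p:key}, $F(y')\le(1+\ep_n(\om))F(y)$ on $\Gamma_n(x,\om)$, so the oscillation of $u$ on this layer is at most $\ep_n(\om)$. Writing $V_x:=\sum_n\ep_n$, we obtain
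\begin{equation}\label{eq:V}
|u-u(x)|\le V_x(\om)\ \text{ on }\bigcup_n\Gamma_n(x,\om),\qquad\text{and}\qquad\int_{S(x)}V_x\,d\sigma\lesssim\sigma(S(x)).
\end{equation}

\begin{cor}\label{c:limits}
The limit $f^*(\om)$ exists for $\sigma$-almost every $\om$. It is a measurable function of $\om$, and $\|f^*(\om)\|\ge R$.
\end{cor}

\begin{proof}
Take $x=0$. By \eqref{eq:V}, for almost every $\om$ we have $V_0(\om)<\infty$, and then $F$ is bounded on $\Gamma(\om)$. Proposition \ref{p:key} (2) now shows that $\sum_n\diam f(\Gamma_n(0,\om))<\infty$. As consecutive layers intersect, $f(y)$ converges when $y\to\om$ in $\Gamma(\om)$, and in particular along the radial curve. The limit cannot lie in $f(B)$, since $f^{-1}$ is continuous. So its norm is at least $R$. Finally, $f^*$ is an almost everywhere limit of continuous functions.
\end{proof}

\section{Membership in $H^p$ for small exponents}\label{s:small}

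\begin{proof}[Proof of Theorem \ref{t:small}]
We apply Proposition \ref{p:key} with $\kappa=3$ and $x=0$. Let $0<p<p_0(K):=1/(3C_0)$. Since $p\le1$, parts (2) and (1) give, for $y,y'\in\Gamma_n(0,\om)$,
\[
F(y')^p-F(y)^p\le\ep_n(\om)F(y)^p\le\ep_n(\om)\,e^{(n+1)/3}F(0)^p.
\]
Adding these estimates from layer to layer, we find that
\[
(Mf)^p\le F(0)^p\Bigl(1+\sum_{n\ge0}e^{(n+1)/3}\ep_n\Bigr)\quad\text{almost everywhere}.
\]
The right-hand side is integrable by part (3), because $e^{1/3}<\sqrt2$. As $\|f(\gamma(s,\om))\|\le Mf(\om)$ for all $s$, we conclude that $f\in H^p$.
\end{proof}

\section{Maximal functions, radial limits and Carleson measures}\label{s:char}

Theorem \ref{t:main} and the Carleson embedding follow from the same covering. For $x\in B$ and $\lambda>0$, we write
\[
B_x:=B(x,(1+\kappa)\delta(x)),\qquad E_\lambda:=\{\om\in\partial B:\|f^*(\om)\|>\lambda\}.
\]
Thus $S(x)=B_x\cap\partial B$.

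\begin{lemma}\label{l:cover}
There is $N=N(K,\kappa)$ such that for each $\lambda>0$ one can find countably many points $x_i\in B$ with
\[
\bigcup_{\|f(x)\|>N\lambda}B_x\subset\bigcup_i5B_{x_i}\quad\text{and}\quad\sum_i\delta(x_i)^3\lesssim\sigma(E_\lambda).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:V} and Chebyshev's inequality, there is $T=T(K,\kappa)$ such that, for every $x\in B$, we have $V_x\le T$ on at least half of $S(x)$ in measure. For almost every such $\om$, we pass to the limit along the radial curve in \eqref{eq:V} and use Corollary \ref{c:limits} to get
\[
\|f(x)\|\le F(x)\le e^T(\|f^*(\om)\|+R)\le2e^T\|f^*(\om)\|.
\]
Set $N:=2e^T$. If $\|f(x)\|>N\lambda$, then $E_\lambda$ fills at least half of $S(x)$. So, by \eqref{eq:shadow}, $\delta(x)^3\lesssim\sigma(E_\lambda\cap B_x)$. Among these balls $B_x$, the $5r$-covering lemma \cite[Theorem 1.2]{H} selects disjoint ones $B_{x_i}$ whose enlargements $5B_{x_i}$ cover all the others. It remains to sum over $i$.
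\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
The first inequality in \eqref{eq:main} is Fatou's lemma. The second holds because the radial curve ending at $\om$ lies in $\Gamma(\om)$. For the third, recall that $\{Mf>N\lambda\}$ is the union of the shadows $S(x)\subset B_x$ with $\|f(x)\|>N\lambda$. By Lemma \ref{l:cover} and \eqref{eq:reg},
\[
\sigma(\{Mf>N\lambda\})\le\sum_i\sigma(5B_{x_i})\lesssim\sum_i\delta(x_i)^3\lesssim\sigma(E_\lambda).
\]
Integration against $p\lambda^{p-1}\,d\lambda$ gives $\int(Mf)^p\,d\sigma\lesssim N^p\int\|f^*\|^p\,d\sigma$.
\end{proof}

We close with the embedding part of \cite[Theorem 1.5]{AF}, in the general form of \cite[Section 6]{AF}.

\begin{cor}\label{c:carleson}
Let $\alpha\ge1$, and let $\mu$ be a Borel measure on $B$ with $\mu(B\cap B(\om,r))\le c_\mu r^{3\alpha}$ for all $\om\in\partial B$ and $r>0$. Then, for $0<p<\infty$,
\[
\int_B\|f\|^{\alpha p}\,d\mu\le C(K,p,\alpha)\,c_\mu\Bigl(\int_{\partial B}\|f^*\|^p\,d\sigma\Bigr)^\alpha.
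\]
\end{cor}

\begin{proof}
Take $\kappa=3$ and put $I:=\int\|f^*\|^p\,d\sigma$. Each ball $5B_{x_i}$ from Lemma \ref{l:cover} lies in a ball of radius $21\delta(x_i)$ centered on $\partial B$. Therefore
\[
\mu(\{\|f\|>N\lambda\})\lesssim_\alpha c_\mu\sum_i\delta(x_i)^{3\alpha}\lesssim_\alpha c_\mu\,\sigma(E_\lambda)^\alpha\le c_\mu(I\lambda^{-p})^{\alpha-1}\sigma(E_\lambda).
\]
Now integrate against $\lambda^{\alpha p-1}\,d\lambda$.
\end{proof}

\appendix
\section{Radial curves are nontangential}\label{s:app}

\begin{proof}[Proof of Proposition \ref{p:cone}]
We start from the identity behind the triangle inequality for $d$, cf.\ \cite{Cy}. The function $A(z,t):=|z|^2+\mathrm it$ satisfies $|A(x)|=\|x\|^2$ and
\[
A\bigl((z,t)\cdot(z',t')\bigr)=A(z,t)+A(z',t')+2z\overline{z'}.
\]
Fix $\om=(z,t)\in\partial B$ with $z\neq0$. Let $x:=\gamma(s,\om)$ and $\delta:=\delta(x)$, and choose $h$ with $\|h\|=\delta$ and $x\cdot h\in\partial B$. The first coordinate of $x$ has modulus $s|z|\le|z|$, so the identity yields
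\begin{equation}\label{eq:app}
1-s^2\le\delta^2+2|z|\delta.
\end{equation}

Suppose first that $\delta\le|z|$. Writing $\gamma(s,\om)=(\zeta(s),\tau(s))$, we have $\zeta'=(\zeta/s)(1-\mathrm it/|z|^2)$. Hence $\tau'=2st=-2\operatorname{Im}(\overline\zeta\zeta')$ and $|\zeta'|=1/|z|$, that is, the radial curve is horizontal with speed $1/|z|$. The distance between two points is at most the length of a horizontal curve joining them. So, by \eqref{eq:app},
\[
d(x,\om)\le\frac{1-s}{|z|}\le\frac{1-s^2}{|z|}\le3\delta.
\]

If instead $\delta>|z|$, we go from $x$ to $\om$ through the points $(0,s^2t)$ and $(0,t)$. The triangle inequality and \eqref{eq:app} give
\[
d(x,\om)\le|z|+\sqrt{1-s^2}+|z|\le(2+\sqrt3)\delta.
\]
In both cases $d(x,\om)<4\delta$, as required.
\end{proof}

\end{document}
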